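\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\pat}[2]{\operatorname{pat}(#1,#2)}
\newcommand{\alt}[1]{\operatorname{AP}(#1)}

\title{A short proof of the density theorem for balanced patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The \emph{pattern} of two sets $A,B\subset[n]$ is obtained by reading $A\triangle B$ from left to right, writing $+$ for each element of $A$ and $-$ for each element of $B$. It is \emph{$d$-balanced} if it has $d$ signs of each kind. Karpas and Long proved that, for $2k\le n$, a family $\A\subset\binom{[n]}{k}$ avoiding a given $d$-balanced pattern has density at most $(8d)^{5d}k^{-6d8^{-d}}$.

We prove this by one short, elementary induction, which gives the stronger bound $4dk^{-1/d}$. In particular, forbidding a $d$-balanced pattern in $\A\subset\mathcal P[n]$ forces $|\A|=o(2^n)$ whenever $d\le \log n/\log\log n$. For alternating patterns the method gives density at most $2d^2/k$.
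\end{abstract}

\section{Introduction}

Many theorems of extremal set theory, such as those of Erd\H{o}s, Ko and Rado \cite{EKR} and of Frankl and F\"uredi \cite{FF}, bound the size of a family in which certain intersection sizes do not occur. Karpas and Long \cite{KL} studied a finer restriction, which takes the order of the ground set into account.

Let $A,B\subset[n]$, and let $j_1<\cdots<j_t$ be the elements of $A\triangle B$. The \emph{pattern} $\pat AB\in\{+,-\}^t$ has $i$th sign $+$ if $j_i\in A$ and $-$ if $j_i\in B$. A family is \emph{$P$-free} if it has no members $A,B$ with $\pat AB=P$. A pattern is \emph{$d$-balanced} if each sign occurs exactly $d$ times. Two sets forming such a pattern have equal size, so the problem can be studied one layer at a time. We write $\delta(n,k,P)$ for the maximum of $|\A|/\binom nk$ over $P$-free families $\A\subset\binom{[n]}k$, and $\delta(n,k,d)$ for the maximum of $\delta(n,k,P)$ over $d$-balanced $P$.

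The main theorem of \cite{KL} states that, for all $d,k,n\in\mathbb N$ with $2k\le n$,
\begin{equation}\label{eq:KL}
\delta(n,k,d)\le a_dk^{-c_d},\qquad\text{where } a_d=(8d)^{5d}\text{ and } c_d=6d8^{-d}.
\end{equation}
Our purpose is to give a simple proof of this, in the following stronger form.

\begin{thm}\label{thm:general}
If $d,k,n\in\mathbb N$ and $2k\le n$, then
$$\delta(n,k,d)\le 4d\,k^{-1/d}.$$
\end{thm}

For every $d\ge1$ we have $4d\le a_d$, and also $1/d\ge c_d$ because $8^d\ge 6d^2$. Thus Theorem \ref{thm:general} implies \eqref{eq:KL} for all values of the parameters.

It also shows that if $P$ is $d$-balanced with $d\le\log n/\log\log n$, then every $P$-free family $\A\subset\mathcal P[n]$ has size $o(2^n)$. Indeed, taking complements preserves $P$-freeness, so $\A$ has density at most $16dn^{-1/d}\le 16/\log\log n$ in each layer between $n/4$ and $3n/4$, and the other layers contain $o(2^n)$ sets in total. Karpas and Long obtained this conclusion for $d\le c\log\log n$, and asked for a better density bound or a wider range of $d$.

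For the \emph{alternating pattern} $\alt d$, which consists of $d$ copies of ${+}{-}$, they proved the bound $O(1/\log(k/d^2))$. A few further lines improve this too.

\begin{thm}\label{thm:alt}
If $d,k,n\in\mathbb N$ and $2k\le n$, then
$$\delta(n,k,\alt d)\le 2d^2/k.$$
\end{thm}

We end the introduction by relating the argument to earlier work. The only previous proof of \eqref{eq:KL} that we know is the original one. Each of its steps passes to a smaller ground set, and Chernoff's inequality is needed to control the layer reached. Each step also fixes one part of the symmetric difference for a whole subfamily, which either squares the density or divides it by a polynomial factor. This leads to two recursions, whose parameters then have to be optimised. Here the induction never changes the ground set or the layer: it shrinks only the region in which the two sets may differ. Moreover, each set chooses its own partners, so the losses of density simply add up.

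Several ingredients come from \cite{KL}. These are the reduction to the middle layer, the idea of shortening a pattern by splitting it or removing its outer signs, and the use of a neighbouring layer to find sets at distance two. Step 1 below is also related to a count in \cite[Lemma 2.3]{KL}. Discarding the objects which cannot be extended, and applying induction to the rest, is a standard device for ordered extremal problems; see F\"uredi and Hajnal \cite{FH}, or F\"uredi, Jiang, Kostochka, Mubayi and Verstra\"ete \cite{FJKMV}. None of these results is assumed in our proofs.

Karpas and Long noted that the qualitative form of \eqref{eq:KL} would follow from a positive answer to a question of Johnson and Talbot \cite{JT}, on finding whole middle layers of small subcubes in dense families. That route is closed, since Ellis, Ivan and Leader \cite{EIL} have answered the question in the negative.

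\vspace{2mm}
\textbf{Notation:} We use $[n]$ for $\{1,\ldots,n\}$, $\mathcal P[n]$ for its power set, and $\binom Xk$ for the family of $k$-subsets of $X$. Concatenation of patterns is written as juxtaposition. The empty pattern $\pat AA$ is regarded as $0$-balanced.

\section{General balanced patterns}

This section contains the whole proof of Theorem \ref{thm:general}. We start by moving to the middle layer.

\begin{prop}\label{prop:middle}
If $2k\le n$, then $\delta(n,k,P)\le\delta(2k,k,P)$ for every pattern $P$.
\end{prop}

\begin{proof}
The density of a $P$-free family $\A\subset\binom{[n]}k$ is the average, over $T\in\binom{[n]}{2k}$, of the density of $\A\cap\binom Tk$ in $\binom Tk$. Relabelling $T$ in increasing order preserves patterns, so each of these densities is at most $\delta(2k,k,P)$.
\end{proof}

From now on all families lie in $\binom{[2k]}k$, and $\mu(\A)=|\A|/\binom{2k}k$. Given $X\subset[2k]$, call $(A,B)$ a \emph{$P$-pair on $X$} if $\pat AB=P$ and $A\triangle B\subset X$. Note that if every element of $A\triangle B$ is smaller than every element of $B\triangle C$, then
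\begin{equation}\label{eq:concat}
\pat AC=\pat AB\,\pat BC .
\end{equation}
The next lemma finds a $P$-pair on any sufficiently large set $X$.

\begin{lem}\label{lem:main}
Let $m\ge1$ and $d\ge0$ be integers, and put $s_d=m+m^2+\cdots+m^d$, with $s_0=0$. Let $P$ be $d$-balanced and let $X\subset[2k]$ with $|X|\ge s_d$. Then every family $\A$ with $\mu(\A)>2d/m$ contains a $P$-pair on $X$.
\end{lem}

\begin{proof}
We use induction on $d$. If $d=0$, take $(A,A)$ for any $A\in\A$.

Let $d\ge1$. Exchanging the two sets of a pair changes every sign, so we may assume that $P$ begins with $+$. Its shortest nonempty balanced initial segment then ends with $-$, and so
$$P={+}\,Q\,{-}\,R,$$
where $Q$ is $q$-balanced, $R$ is $r$-balanced and $q+r=d-1$. Split the first $s_d=m(1+s_{d-1})$ elements of $X$, from left to right, into $m$ blocks of equal size. Let $x_i$ be the least element of the $i$th block and let $X_i$ be the rest of that block. As $|X_i|=s_{d-1}$, the induction hypothesis applies to both $Q$ and $R$ on each $X_i$.

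\medskip
\noindent\emph{Step 1: providing for $R$.} Let
$$\B=\{B\in\A: (B,C)\text{ is an $R$-pair on $X_m$ for some }C\in\A\}.$$
The family $\A\setminus\B$ contains no $R$-pair on $X_m$, so $\mu(\A\setminus\B)\le 2r/m$ by induction. Hence $\mu(\B)>2(q+1)/m$.

\medskip
\noindent\emph{Step 2: providing for the signs around $Q$.} For $i\in[m]$ let
$$\B_i=\{B\in\B: B\triangle\{x_i,x_j\}\in\B\text{ for some }j>i\}.$$
The sets $B\triangle\{x_i\}$, where $i\in[m]$ and $B\in\B\setminus\B_i$, are all distinct. Indeed, if $B\triangle\{x_i\}=B'\triangle\{x_j\}$ with $B,B'\in\B$ and $i<j$, then $B\triangle\{x_i,x_j\}=B'$, and so $B\in\B_i$. These sets have size $k-1$ or $k+1$, which gives
$$\sum_{i=1}^m|\B\setminus\B_i|\le\binom{2k}{k-1}+\binom{2k}{k+1}\le 2\binom{2k}k .$$
We can therefore fix $i$ with $\mu(\B_i)\ge\mu(\B)-2/m>2q/m$.

\medskip
\noindent\emph{Step 3: finding $Q$ and extending it.} By induction, $\B_i$ contains a $Q$-pair $(A,B)$ on $X_i$. The sets $A$ and $B$ agree on $\{x_1,\ldots,x_m\}$. Put
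$$(A',B')=\begin{cases}
(A,\ B\triangle\{x_i,x_j\}) & \text{if } x_i\in A\cap B,\\
(A\triangle\{x_i,x_j\},\ B) & \text{if } x_i\notin A\cup B,
\end{cases}$$
where $j>i$ is chosen, using the definition of $\B_i$, so that the altered set lies in $\B$. The sets $A'$ and $B'$ differ as $A$ and $B$ do, and in addition at $x_i$ and $x_j$. By construction $x_i\in A'\setminus B'$, and as all four sets have size $k$ this forces $x_j\in B'\setminus A'$. Since $X_i$ lies between $x_i$ and $x_j$, we get $\pat{A'}{B'}={+}\,Q\,{-}$.

Finally, as $B'\in\B$, there is $C\in\A$ such that $(B',C)$ is an $R$-pair on $X_m$. All of $X_m$ lies to the right of $x_j$, so \eqref{eq:concat} shows that $(A',C)$ is a $P$-pair on $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $m=\lfloor k^{1/d}\rfloor\ge k^{1/d}/2$. By Proposition \ref{prop:middle} it is enough to show that $\delta(2k,k,d)\le 2d/m$. This is trivial if $m=1$. If $m\ge2$ then $s_d\le 2m^d\le 2k$, and it follows from Lemma \ref{lem:main} with $X=[2k]$.
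\end{proof}

\section{Alternating patterns}

The size of $X$ in Lemma \ref{lem:main} is exponential in $d$ because pairs of signs may be nested. In $\alt d$ there is no nesting, and it suffices to repeat Step 1.

\begin{proof}[Proof of Theorem \ref{thm:alt}]
By Proposition \ref{prop:middle} we may take $n=2k$. The bound is trivial if $d>k$, so assume $d\le k$ and let $m=\lfloor 2k/d\rfloor\ge k/d$. We show by induction on $t\in\{0,\ldots,d\}$ that every family $\A$ with $\mu(\A)>2t/m$ contains an $\alt t$-pair on $[tm]$. The case $t=d$ gives the theorem, and the case $t=0$ is clear.

For $t\ge1$ let $X=[tm]\setminus[(t-1)m]$, and let $\B$ consist of those $B\in\A$ for which $(B,C)$ is an $\alt 1$-pair on $X$ for some $C\in\A$. Lemma \ref{lem:main}, applied to the pattern ${+}{-}$, gives $\mu(\A\setminus\B)\le 2/m$. Hence $\mu(\B)>2(t-1)/m$, and $\B$ contains an $\alt{t-1}$-pair $(A,B)$ on $[(t-1)m]$. Choose $C$ for this $B$ as in the definition of $\B$. By \eqref{eq:concat}, $(A,C)$ is an $\alt t$-pair on $[tm]$.
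\end{proof}

\section{Concluding remarks and open problems}

We do not know the correct exponent in Theorem \ref{thm:general}. By considering the pattern of $d$ plus signs followed by $d$ minus signs, Karpas and Long \cite{KL} showed that $\delta(2k,k,d)=\Omega_d(1/k)$, so the exponent lies between $1/d$ and $1$. Is it true that $\delta(2k,k,d)=O_d(1/k)$ for every fixed $d$?

The range of $d$ is also undetermined. Theorem \ref{thm:general} gives $\delta(2k,k,d)\to0$ for $d\le\log k/\log\log k$, while a construction in \cite{KL} shows that this fails when $d$ has order $\sqrt k$. Does it hold whenever $d=o(\sqrt k)$?

\end{document}
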